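# A short proof that the Wiener measure emerges in the Lévy game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk showed that upper probability in the game of betting on $\omega(t)$ and $\omega^2(t)-t$ agrees with the Wiener measure on all events. This paper derives his theorem from one Taylor expansion and the monotone class theorem. No tightness or path-regularity estimates are needed.

## 1 Introduction

The Lévy game was introduced by Vovk [11], following his earlier work [10], as a setting in which betting alone determines a probability measure. His proof begins in an auxiliary game, where he bounds the modulus of continuity and the sums of squared increments of the path and deduces tightness. Seven reductions then lead to a smooth payoff, which is hedged on a compact set of paths by means of the heat equation. A last step returns to the original game. His game-theoretic Dubins–Schwarz theorem [12] also passes through tightness. The later duality theorems of [1, 2] allow lower limits of strategies, and they rely on $\sigma$-compactness and, for Borel payoffs, on Choquet's capacitability theorem.

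The proof given here rests on the observation that the hedging error can itself be hedged. If the path moves by $y$ in time $s$, and both are small, the error is at most
$$
\epsilon(y^2+s)=\epsilon(y^2-s)+2\epsilon s .
$$
The first term on the right is the gain from an available bet, and the second adds up to $2\epsilon T$ over $[0,T]$. So a trigonometric payoff can be superhedged on *every* path by a single elementary strategy. A monotone class argument then reaches all bounded measurable payoffs at once, and the path space needs no topology. Apart from basic integration theory, we quote only the optional sampling, Weierstrass approximation, and monotone class theorems.

Several ingredients are borrowed. Complex exponentials are used as in Kunita and Watanabe's proof of Lévy's characterization [5]. Reading the stakes off a Taylor expansion follows [7, Section 6.2] and [11]. Trading at exit times is the technique of [4, 9]. The extension step follows Stone's construction of the integral [8] (see [3] for related outer integrals in finance). The martingale argument of Section 5 is essentially that of [11].

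As in [11], "positive" means $\ge0$ and "increasing" means non-decreasing.

## 2 The game and its upper probability

The definitions in this section are those of [11]. Let $\Omega$ consist of the continuous paths $\omega:[0,\infty)\to\mathbb R$ that start at $0$. Put
$$
X_t(\omega):=\omega(t),\qquad Y_t(\omega):=\omega^2(t)-t,
$$
and let $\mathcal F_t:=\sigma(X_u:u\le t)$ and $\mathcal F:=\sigma(X_u:u\ge0)$. Members of $\mathcal F$ are *events*, and real functions on $\Omega$ are *functionals*. One player, Sceptic, commits to a way of trading in $X$ and $Y$, and the other, Reality, then picks $\omega$.

An *elementary betting strategy* $G$ specifies stopping times $\tau_1\le\tau_2\le\cdots$ of $(\mathcal F_t)$ that tend to $\infty$ on every path. For each $n$ it also specifies two bounded $\mathcal F_{\tau_n}$-measurable *stakes*, $M_n$ and $V_n$ (the bounds may depend on $n$). Started from $c\in\mathbb R$, it yields the *elementary capital process*
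$$
\mathcal K^{G,c}_t:=c+\sum_{n=1}^\infty\Bigl(M_n\,(X_{\tau_{n+1}\wedge t}-X_{\tau_n\wedge t})+V_n\,(Y_{\tau_{n+1}\wedge t}-Y_{\tau_n\wedge t})\Bigr). \tag{1}
$$
For given $t$ and $\omega$, only finitely many terms are non-zero.

A *positive capital process* is a sum $S=\sum_{k=1}^\infty\mathcal K^{G_k,c_k}$ in which $\sum_kc_k<\infty$ and each summand is positive at all times on all paths. Its values lie in $[0,\infty]$. We say that a process $S$ *superhedges* a functional $F$ if
$$
\liminf_{t\to\infty}S_t(\omega)\ge F(\omega)\qquad\text{for every }\omega\in\Omega .
$$
The *upper probability* $\overline{\mathbb P}(E)$ of $E\subseteq\Omega$ is the infimum of $S_0$ over the positive capital processes $S$ that superhedge the indicator $\mathbb I_E$. The *lower probability* is $\underline{\mathbb P}(E):=1-\overline{\mathbb P}(E^c)$.

## 3 Emergence of the Wiener measure

Let $W$ be the Wiener measure on $(\Omega,\mathcal F)$. Following Carathéodory, call $A\subseteq\Omega$ *$\overline{\mathbb P}$-measurable* if
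$$
\overline{\mathbb P}(E)=\overline{\mathbb P}(E\cap A)+\overline{\mathbb P}(E\cap A^c)\qquad\text{for all }E\subseteq\Omega. \tag{2}
$$

**Theorem 1** (Vovk [11])**.** *Every $A\in\mathcal F$ is $\overline{\mathbb P}$-measurable and satisfies $\overline{\mathbb P}(A)=\underline{\mathbb P}(A)=W(A)$.*

We will prove this together with its version for functionals.

## 4 Statement in terms of expectation

Subtracting a real constant from a positive capital process gives a *capital process*. For a bounded functional $F$, the *upper expectation* $\overline{\mathbb E}(F)$ is the infimum of the initial values of the capital processes that superhedge $F$.

**Theorem 2** (Vovk [11])**.** *Every bounded $\mathcal F$-measurable functional $F$ satisfies $\overline{\mathbb E}(F)=\int F\,dW$.*

It is more convenient to work with positive capital processes only. For bounded $F$, set
$$
\|F\|:=\inf\{S_0 : S\text{ is a positive capital process superhedging }|F|\},
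$$
so that $\overline{\mathbb P}(E)=\|\mathbb I_E\|$. We have $\|\lambda F\|=|\lambda|\,\|F\|$ for real $\lambda$, and
$$
|F|\le\sum_{n=1}^\infty|F_n|\quad\Longrightarrow\quad\|F\|\le\sum_{n=1}^\infty\|F_n\|. \tag{3}
$$
Indeed, a countable sum of positive capital processes with summable initial values is again a positive capital process, and its lower limit is at least the sum of their lower limits. In particular, $\|\cdot\|$ is a seminorm.

Write $S_\infty:=\liminf_{m\to\infty}S_m$, where $m$ runs over the integers. This function is $\mathcal F$-measurable and dominates every functional that $S$ superhedges. Both theorems follow from two inequalities:
$$
\int S_\infty\,dW\le S_0\qquad\text{for every positive capital process }S, \tag{4}
$$
$$
\|F\|\le\int|F|\,dW\qquad\text{for every bounded }\mathcal F\text{-measurable }F. \tag{5}
$$

*Deduction of Theorem 2.* Suppose $S$ is a positive capital process and $S-C$ superhedges $F$. Then $F\le S_\infty-C$, so (4) gives $\int F\,dW\le S_0-C$. Hence $\int F\,dW\le\overline{\mathbb E}(F)$. Conversely, with $C:=\sup|F|$, inequality (5) gives
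$$
\overline{\mathbb E}(F)\le\|F+C\|-C\le\int F\,dW. \qquad\square
$$

*Deduction of Theorem 1.* We claim that every $E\subseteq\Omega$ satisfies
$$
\overline{\mathbb P}(E)=\inf\{W(B):E\subseteq B\in\mathcal F\}. \tag{6}
$$
For each such $B$, (5) gives $\overline{\mathbb P}(E)\le\|\mathbb I_B\|\le W(B)$. Conversely, if a positive capital process $S$ superhedges $\mathbb I_E$, then the event $B:=\{S_\infty\ge1\}$ contains $E$, and $W(B)\le S_0$ by (4). This proves (6).

Let $A\in\mathcal F$. Applying (6) to $A$ and $A^c$ gives $\overline{\mathbb P}(A)=\underline{\mathbb P}(A)=W(A)$. Moreover, whenever $E\subseteq B\in\mathcal F$,
$$
\overline{\mathbb P}(E\cap A)+\overline{\mathbb P}(E\cap A^c)\le W(B\cap A)+W(B\cap A^c)=W(B).
$$
Taking the infimum over $B$ gives $\ge$ in (2), and (3) gives $\le$. $\square$

It remains to prove (4) and (5).

## 5 Coherence

Inequality (4) implies that Sceptic cannot secure a sure profit.

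**Proposition 1.** *Inequality (4) holds.*

*Proof.* Under $W$, both $X$ and $Y$ are continuous martingales. The optional sampling theorem [6, Section II.3] says that, for a continuous martingale $N$ and bounded stopping times $\sigma\le\tau$, the increment $N_\tau-N_\sigma$ is integrable and has conditional mean $0$ given $\mathcal F_\sigma$.

Let $\mathcal K=\mathcal K^{G,c}$ be positive, and fix $t$. The $n$th term of the series in (1) is unchanged if its stakes are multiplied by $\mathbb I_{\{\tau_n\le t\}}$, which makes them $\mathcal F_{\tau_n\wedge t}$-measurable. So each term has mean $0$. The sum of $c$ and the first $n-1$ terms is $\mathcal K_{\tau_n\wedge t}$. It is positive, has mean $c$, and tends to $\mathcal K_t$ as $n\to\infty$. By Fatou's lemma, $\int\mathcal K_t\,dW\le c$.

Summing over the elementary components of $S$ gives $\int S_t\,dW\le S_0$. A second application of Fatou's lemma gives (4). $\square$

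If $S$ superhedges $|F|$, then $|F|\le S_\infty$. Therefore every bounded $\mathcal F$-measurable $F$ satisfies
$$
\int|F|\,dW\le\|F\|. \tag{7}
$$

## 6 Superhedging trigonometric polynomials

A *step function* $h$ is a finite real linear combination of indicators of bounded intervals $[u,v)\subseteq[0,\infty)$. The symbol $\int_0^\infty h\,d\omega$ denotes the same combination of the increments $\omega(v)-\omega(u)$. Let $\mathcal T$ be the set of real-valued functionals of the form
$$
U(\omega)=\sum_{j=1}^k c_j\exp\Bigl(i\int_0^\infty h_j\,d\omega\Bigr), \tag{8}
$$
where the $c_j$ are complex numbers and the $h_j$ are step functions. This set is an algebra of bounded functionals and contains the constants. It generates $\mathcal F$, because $n\sin(X_t/n)$ belongs to $\mathcal T$ and tends to $X_t$ as $n\to\infty$.

**Lemma 1.** *If $U\in\mathcal T$ is positive, then $\|U\|\le\int U\,dW$.*

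*Proof.* Write $U$ as in (8) and fix $\epsilon>0$. Choose $T>0$ such that all the $h_j$ vanish on $[T,\infty)$. Let $D$ be the finite set consisting of $T$ and the jump points of the $h_j$.

*The target.* Sceptic will keep his capital above the process
$$
U_t:=\sum_{j}c_jZ^j_t,\qquad Z^j_t(\omega):=\exp\Bigl(i\int_0^th_j\,d\omega-\frac12\int_t^\infty h_j^2(v)\,dv\Bigr).
$$
When $\omega'$ has law $W$, the variable $\int_t^\infty h_j\,d\omega'$ is centred Gaussian with variance $\int_t^\infty h_j^2(v)\,dv$. So $U_t(\omega)$ is the average over $\omega'$ of the value of $U$ on the path that follows $\omega$ until time $t$ and has the increments of $\omega'$ afterwards. Consequently, on every path,
$$
U_t\ge0,\qquad U_0=\int U\,dW,\qquad U_T=U.
$$

*One step.* Let $u\le t$, and suppose that $(u,t)$ contains no point of $D$. Put
$$
y:=\omega(t)-\omega(u),\qquad s:=t-u,\qquad r:=(y^2+s)^{1/2}.
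$$
With $a:=h_j(u)$, we have $Z^j_t=Z^j_u\exp(iay+a^2s/2)$. Since $|y|\le r$ and $s\le r^2$, the expansion $e^z=1+z+z^2/2+O(|z|^3)$ gives, for $r\le1$,
$$
Z^j_t-Z^j_u=Z^j_u\Bigl(iay-\frac{a^2}2(y^2-s)\Bigr)+O(r^3).
$$
The implied constant depends only on $\sup|h_j|$, because $|Z^j_u|\le1$. Multiplying by $c_j$, summing over $j$, and taking real parts, we obtain
$$
U_t-U_u=\alpha_u\,y+\beta_u\,(y^2-s)+O(r^3),
$$
where
$$
\alpha_u:=\operatorname{Re}\sum_jic_jh_j(u)Z^j_u,\qquad\beta_u:=-\frac12\operatorname{Re}\sum_jc_jh_j^2(u)Z^j_u .
$$
The processes $\alpha$ and $\beta$ are bounded, adapted, and right-continuous.

Choose $\delta\in(0,1]$, independent of $u$, $t$, and $\omega$, such that the remainder is at most $\epsilon r^2$ whenever $r\le\delta$. As $r^2=(y^2-s)+2s$, this gives
$$
U_t-U_u\le\alpha_u\,y+(\beta_u+\epsilon)(y^2-s)+2\epsilon s\qquad\text{whenever }r\le\delta. \tag{9}
$$
Sceptic can earn the first two terms on the right, since
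$$
y=X_t-X_u,\qquad y^2-s=(Y_t-Y_u)-2X_u(X_t-X_u). \tag{10}
$$

*The strategy.* Set $\tau_1:=0$ and
$$
\tau_{n+1}:=\min\bigl\{t>\tau_n:\ t\in D\ \text{ or }\ (X_t-X_{\tau_n})^2+(t-\tau_n)=\delta^2\bigr\}.
$$
By induction these are finite stopping times: $\tau_{n+1}$ is the earlier of the next point of $D$ and the time at which the continuous adapted process $(X_t-X_{\tau_n\wedge t})^2+t-(\tau_n\wedge t)$ first reaches $\delta^2$.

They tend to $\infty$ on every path. Otherwise they would converge to a finite limit, and the continuity of the path would force $(X_{\tau_{n+1}}-X_{\tau_n})^2+(\tau_{n+1}-\tau_n)\to0$. But this quantity equals $\delta^2$ for all but finitely many $n$.

Let $G$ stake nothing when $\tau_n\ge T$. When $\tau_n<T$, let it stake
$$
V_n:=\beta_{\tau_n}+\epsilon,\qquad M_n:=\alpha_{\tau_n}-2X_{\tau_n}V_n .
$$
These stakes are $\mathcal F_{\tau_n}$-measurable, and they are bounded because $|X_{\tau_n}|\le(n-1)\delta$. So $G$ is an elementary betting strategy.

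Inequality (9) applies to each interval $[\tau_n\wedge t,\tau_{n+1}\wedge t]$. Since $T\in D$, those with $\tau_n<T$ subdivide $[0,t\wedge T]$. Summing (9) over them and using (10), we get
$$
U_{t\wedge T}-U_0\le\mathcal K^{G,0}_t+2\epsilon T\qquad\text{for all }t\text{ and }\omega .
$$
With $c:=U_0+2\epsilon T$, this reads $\mathcal K^{G,c}_t\ge U_{t\wedge T}$. Thus $\mathcal K^{G,c}$ is positive and superhedges $U$. Hence $\|U\|\le\int U\,dW+2\epsilon T$, and $\epsilon$ was arbitrary. $\square$

## 7 Proof of (5)

We use the monotone class theorem in the following form [6, Theorem 0.2.2]. *Let $\mathcal H$ be a vector space of bounded real functions that contains the constants and contains the limit of each uniformly bounded increasing sequence of its positive elements. If $\mathcal T\subseteq\mathcal H$ is closed under multiplication, then $\mathcal H$ contains all bounded $\sigma(\mathcal T)$-measurable functions.*

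Let $\mathcal H$ consist of the bounded $\mathcal F$-measurable functionals $F$ with $\inf_{U\in\mathcal T}\|F-U\|=0$. This is a vector space containing $\mathcal T$.

1. *Inequality (5) holds on $\mathcal T$.* Let $U\in\mathcal T$ and $\epsilon>0$. By the Weierstrass theorem there is a real polynomial $q$ with $|x|\le q(x)\le|x|+\epsilon$ for $|x|\le\sup|U|$. Then $q(U)$ is a positive element of $\mathcal T$, so Lemma 1 gives
$$
\|U\|\le\|q(U)\|\le\int|U|\,dW+\epsilon .
$$

2. *Inequality (5) holds on $\mathcal H$.* For $F\in\mathcal H$ and $U\in\mathcal T$, step 1 and (7) give
$$
\|F\|\le\int|U|\,dW+\|F-U\|\le\int|F|\,dW+2\|F-U\|,
$$
and the last term can be made arbitrarily small.

3. *$\mathcal H$ is closed under bounded increasing limits.* Let $F_n\in\mathcal H$ increase to a bounded $F$. By (3) and step 2,
$$
\|F-F_n\|\le\sum_{m\ge n}\|F_{m+1}-F_m\|\le\sum_{m\ge n}\int(F_{m+1}-F_m)\,dW=\int(F-F_n)\,dW\to0 .
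$$
The triangle inequality now shows that $F\in\mathcal H$.

Since $\mathcal T$ is an algebra generating $\mathcal F$, the monotone class theorem shows that $\mathcal H$ contains every bounded $\mathcal F$-measurable functional. Step 2 is therefore (5), and Theorems 1 and 2 are proved. $\square$

## 8 Conclusion

The argument also answers two of the questions raised at the end of [11]. The first asks which sets are $\overline{\mathbb P}$-measurable; the "if" part of the answer is already in [11].

**Proposition 2.** *A set is $\overline{\mathbb P}$-measurable if and only if it belongs to the $W$-completion of $\mathcal F$.*

*Proof.* The infimum in (6) is attained, by the intersection of a minimizing sequence. So if (2) holds for $E=\Omega$, there are events $A_1\subseteq A\subseteq A_2$ with $W(A_1)=W(A_2)$. Conversely, given such events, we can repeat the deduction of Theorem 1 with the bound $W(B\cap A_2)+W(B\cap A_1^c)=W(B)$. $\square$

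The second asks whether coherence survives unbounded stakes. The answer also covers the *modified Lévy game* of [11], in which the bounded stakes chosen at $\tau_n$ are placed on $X_t-X_{\tau_n}$ and $(X_t-X_{\tau_n})^2-(t-\tau_n)$.

**Proposition 3.** *Theorems 1 and 2 remain true if the stakes are arbitrary real-valued $\mathcal F_{\tau_n}$-measurable functions. They also hold in the modified Lévy game.*

*Proof.* Allowing more strategies preserves Lemma 1, so for the first claim only Proposition 1 needs checking. Let $\mathcal K^{G,c}$ be positive. Let $G_R$ copy $G$, except that it stakes nothing from the first $n$ with $|M_n|+|V_n|>R$ onwards. Its stakes are bounded, and $\mathcal K^{G_R,c}$ is positive, being a stopped version of $\mathcal K^{G,c}$. Also $\mathcal K^{G_R,c}_t\to\mathcal K^{G,c}_t$ pointwise as $R\to\infty$. Fatou's lemma gives $\int\mathcal K^{G,c}_t\,dW\le c$, and (4) follows as before.

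By (10), each elementary capital process of the modified game has the form (1) with real-valued stakes, so (4) holds there too. In that game the strategy of Lemma 1 has the bounded stakes $\alpha_{\tau_n}$ and $\beta_{\tau_n}+\epsilon$ when $\tau_n<T$. The rest of the proof is unchanged. $\square$

The remaining question of [11], about non-measurable strategies, lies outside this method, since Proposition 1 depends on measurability.
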